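\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[A Feynman-Kac formula and an exclusion principle]{Short proofs of a Feynman-Kac formula and an exclusion principle on manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of de Lima: the Feynman-Kac formula for differential forms under absolute boundary conditions, and the incompatibility, when $H^p(M;\R)\neq0$ and $p\geq 2$, of convex negatively curved metrics with stochastically positive ones. The formula follows from a single estimate, applied to the bundle of forms and then to its tensor square. The incompatibility follows from the existence of bounded primitives on the universal cover. It needs no $L^2$ cohomology and no pinching, and it needs positivity in one degree only. We also show that the companion statement for $p=1$ is false.
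\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By the theorems of Cartan-Hadamard and Myers, negative sectional curvature and positive Ricci curvature cannot occur on the same closed manifold. Elworthy, Li and Rosenberg \cite{ELR} found analogues of this fact for the curvature terms acting on forms of higher degree. De Lima \cite{dL} carried their approach over to manifolds with boundary ($\partial$-manifolds) by means of a Feynman-Kac formula for differential forms. This note simplifies the proofs of both the formula and the resulting exclusion principle.

Let $N$ be a connected Riemannian $\partial$-manifold of dimension $n$, complete and of bounded geometry \cite{S}. Let $\nu$ be the inward unit normal and $A=-\nabla\nu$ the shape operator of $\partial N$. We call the metric \emph{convex} if $A\geq0$. Write the Hodge Laplacian on $q$-forms as $\Delta_q=\nabla^*\nabla+R_q$. For $1\leq q\leq n-1$, let $r_{(q)}$ be the lowest eigenvalue of $R_q$ and $\rho_{(q)}$ the sum of the $q$ lowest eigenvalues of $A$. Given reflecting Brownian motion $x^t$ on $N$, with boundary local time $l^t$, put
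\[
W_q^t=\exp\left(-\frac12\int_0^t r_{(q)}(x^s)\,ds-\int_0^t\rho_{(q)}(x^s)\,dl^s\right).
\]
The pair $(r_{(q)},\rho_{(q)})$ is \emph{strongly stochastically positive} (s.s.p.) if $\sup_{x\in K}\E_xW^t_q$ decays exponentially as $t\to+\infty$ for each compact $K\subset N$.

\begin{theorem}\label{main}
Let $M$ be a compact $\partial$-manifold with $H^p(M;\R)\neq0$, where $2\leq p\leq n-2$. If $M$ has a convex metric of negative sectional curvature, then $(r_{(p-1)},\rho_{(p-1)})$ is not s.s.p.\ for any metric on $M$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{dL}. There it is also assumed that $\pi_1(M)$ is infinite, that $p<(n-1)/2$ and that $-1\leq K_{\rm sec}<-p^2/(n-p-1)^2$. Moreover, the only metrics excluded there are those for which $(r_{(p+1)},\rho_{(p-1)})$ is s.s.p.\ as well.
\end{remark}

For $p=1$, \cite[Theorem 1.2]{dL} asserts that a nonamenable fundamental group and a convex metric with the above pinching rule out metrics with $(r_{(2)},\rho_{(2)})$ s.s.p. That statement is false.

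\begin{theorem}\label{counter}
For each $n\geq4$ there is a compact $\partial$-manifold of dimension $n$, with free fundamental group of rank two, which has both a convex metric of constant curvature $-1$ and a metric with $r_{(2)}>0$ and $\rho_{(2)}>0$.
\end{theorem}

The strategy of \cite{ELR,dL} is to produce an $L^2$ harmonic form on the universal cover, and then to exclude it by a Donnelly-Xavier estimate and $L^2$ Hodge theory. We keep the cutoff computation of \cite[Lemma 2.1 and Theorem 2.1]{ELR}, but in Section \ref{vanish} we apply it to a harmonic form with a bounded primitive. Negative curvature supplies such a primitive, by an observation of Gromov \cite{Gr} whose proof we adapt in Section \ref{prim}. Theorems \ref{main} and \ref{counter} are proved in Section \ref{proofs}.

The Feynman-Kac formula \cite[Theorem 5.2]{dL} is Theorem \ref{fk} below. It is proved in Section \ref{sfk}, independently of the other results. Its difficulty lies in a discontinuous multiplicative functional. This has been constructed by excursion theory \cite{IW,AL}, and by Hsu \cite{H} through a detailed analysis of Airault's penalization \cite{A}. The proof in \cite{dL} refers to \cite{H} for this step; see also \cite{DH}, and \cite{dL2} for general mixed boundary conditions. Closest to our argument is Wang's construction for $1$-forms \cite[Theorem 4.1.1]{W}, also presented in \cite[Section 2.1]{C}. It uses an energy inequality, a weakly convergent subsequence and a random integral equation for the limit. We borrow the penalization and the energy inequality, and insert the latter directly into It\^o's formula. This gives the estimate needed for Theorem \ref{main} with no limiting functional at all. The same step on the tensor square shows that the penalized functionals converge in mean square, so the jumps of the limit never have to be examined.

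\section{From bounded primitives to vanishing harmonic forms}\label{vanish}

A form $\omega$ on $N$ is \emph{tangential} if $\iota_\nu\omega=0$ on $\partial N$, and \emph{absolute} if both $\omega$ and $d\omega$ are tangential. A \emph{test} form is a smooth form with compact support in the interior of $N$. We write $(\cdot,\cdot)$ for the $L^2$ pairing and $|\cdot|_s$ for the $L^s$ norm. Green's formula $(d\alpha,\beta)=(\alpha,d^\star\beta)$ holds for locally Lipschitz forms if $\beta$ is tangential and one of the two has compact support.

Let $P_t=e^{-t\Delta/2}$ be the heat semigroup on $L^2$ forms with absolute boundary conditions. If $\phi$ is a test form, it is standard \cite{S} that $P_t\phi$ is smooth and absolute, and that $dP_t\phi=P_td\phi$ and $d^\star P_t\phi=P_td^\star\phi$. In Section \ref{sfk} we prove that every $L^2$ form $\omega$ of degree $1\leq q\leq n-1$ satisfies
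\begin{equation}\label{dom}
|P_t\omega(x)|\leq\E_x\left(W_q^t\,|\omega(x^t)|\right).
\end{equation}
Set $w_q(t)=\sup_{x\in N}\E_xW^t_q$, which is bounded on bounded intervals by (\ref{rbm}) below. Then $|P_t\omega|_\infty\leq w_q(t)|\omega|_\infty$ on $L^2\cap L^\infty$. Since $P_t$ is symmetric, every test $q$-form $\phi$ satisfies
\begin{equation}\label{l1}
|P_t\phi|_1\leq w_q(t)|\phi|_1 .
\end{equation}

\begin{proposition}\label{key}
Let $2\leq p\leq n-2$ and suppose that $w_{p-1}(t)\to0$ as $t\to+\infty$. Let $\psi$ be a bounded tangential $p$-form with $d^\star\psi=0$. If $\psi=d\eta$ with $\eta$ smooth and bounded, then $\psi=0$.
\end{proposition}

\begin{proof}
Fix a test $p$-form $\phi$ and $t>0$. By completeness there are compactly supported Lipschitz functions $0\leq h_j\leq1$ with $h_j\to1$ pointwise and $|dh_j|\leq1/j$. The forms $h_j\psi$, $P_s\phi$ and $dP_s\phi$ are tangential, so Green's formula gives
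\begin{align*}
(h_j\psi,\phi-P_t\phi)&=\frac12\int_0^t(h_j\psi,\Delta P_s\phi)\,ds\\
&=\frac12\int_0^t\Big((dh_j\wedge\psi,P_sd\phi)-(\iota_{\nabla h_j}\psi,P_sd^\star\phi)\Big)\,ds.
\end{align*}
Since $h_j\psi=d(h_j\eta)-dh_j\wedge\eta$, it also gives
\[
(h_j\psi,P_t\phi)=(h_j\eta,P_td^\star\phi)-(dh_j\wedge\eta,P_t\phi).
\]
By (\ref{l1}), each term containing a derivative of $h_j$ is $O(1/j)$. Adding the two identities and letting $j\to\infty$, we obtain
\[
|(\psi,\phi)|\leq w_{p-1}(t)\,|\eta|_\infty\,|d^\star\phi|_1 .
\]
Letting $t\to+\infty$ shows that $(\psi,\phi)=0$ for every test form $\phi$.
\end{proof}

\section{A Gromov-type estimate for $\partial$-manifolds}\label{prim}

The next result is due to Gromov \cite{Gr} when there is no boundary.

\begin{proposition}\label{gromov}
Let $M$ be a compact convex $\partial$-manifold of negative sectional curvature and let $\psi$ be a closed $p$-form on $M$, $p\geq2$. Then the lift $\widetilde\psi$ to the universal cover $\widetilde M$ has a smooth bounded primitive.
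\end{proposition}

\begin{proof}
We first make the boundary strictly convex. Extend the metric past $\partial M$ and let $M'$ be $M$ together with an outer collar of small constant width, so that $K_{\rm sec}\leq-a^2$ on $M'$ for some $a>0$. Along an outward normal geodesic, the second fundamental forms of the parallel hypersurfaces are given by $\langle J',J\rangle$, where $J\neq 0$ runs over the Jacobi fields of variations through normal geodesics. This quantity is nonnegative on $\partial M$, and its derivative is at least $a^2|J|^2$. Thus $\partial M'$ is strictly convex. Since $M\subset M'$ is a homotopy equivalence and exact forms extend, $\psi$ extends to a closed form on $M'$.

The space $M'$ is locally CAT(0). By the Cartan-Hadamard theorem \cite[II.4.1]{BH}, any two points of $\widetilde M'$ are joined by a unique geodesic. Geodesics between interior points avoid the strictly convex boundary, and there are no conjugate points. Hence, for an interior point $o$, the map $\exp_o$ is a diffeomorphism from a star-shaped open set onto the interior of $\widetilde M'$, which contains $\widetilde M$.

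In this chart the Poincar\'e lemma gives the smooth primitive
\[
\eta_x(X_1,\dots,X_{p-1})=\int_0^r\widetilde\psi\big(\gamma'(s),J_1(s),\dots,J_{p-1}(s)\big)\,ds .
\]
Here $\gamma:[0,r]\to\widetilde M'$ is the unit speed geodesic from $o$ to $x$, and $J_i$ is the Jacobi field with $J_i(0)=0$ and $J_i(r)=X_i$. Only the components $J_i^\perp$ normal to $\gamma'$ contribute. By Rauch comparison,
\[
|J_i^\perp(s)|\leq\frac{\sinh as}{\sinh ar}\,|X_i|\leq e^{-a(r-s)}|X_i| .
\]
For unit vectors $X_i$, the integral is therefore bounded by $|\widetilde\psi|_\infty/((p-1)a)$.
\end{proof}

\section{The proofs of Theorems \ref{main} and \ref{counter}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g_-$ be convex and negatively curved, and suppose that $(r_{(p-1)},\rho_{(p-1)})$ is s.s.p.\ for a metric $g_+$. By Hodge theory on $(M,g_+)$ \cite[Section 5.9]{T}, a nonzero class in $H^p(M;\R)$ contains a closed, coclosed, tangential form $\psi\neq0$. By Proposition \ref{gromov}, $\widetilde\psi$ has a primitive which is bounded for $\widetilde g_-$. It is also bounded for $\widetilde g_+$, because $M$ is compact.

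Reflecting Brownian motion on $N=(\widetilde M,\widetilde g_+)$ projects to that on $(M,g_+)$, with the same local time. So $w_{p-1}$ is the same function for $N$ and for $M$, and it tends to zero by the s.s.p.\ condition with $K=M$. Proposition \ref{key} gives $\widetilde\psi=0$, a contradiction.
\end{proof}

The manifold in Theorem \ref{counter} is a handlebody. Its hyperbolic metric is the classical one of Schottky type, and positively curved metrics with $2$-convex boundary on handlebodies go back to Sha \cite{Sh}. We construct both explicitly.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $S$ be a hyperbolic pair of pants with geodesic boundary, completed by three funnels with metric $d\tau^2+\cosh^2\tau\,d\theta^2$, $\tau\geq0$. Choose a smooth function $v$ on $S$ which equals $1$ near the pair of pants and is a convex, nondecreasing, unbounded function of $\tau$ on each funnel. Then $\Hess_Sv\geq0$, and $\Sigma=\{v\leq2\}$ is again a pair of pants.

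Write $\mathbb H^{n-2}$ as the hyperboloid $z=\sqrt{1+|\xi|^2}$, $\xi\in\R^{n-2}$. The metric $z^2g_S+g_{\mathbb H}$ on $S\times\mathbb H^{n-2}$ has curvature $-1$, being locally that of $\mathbb H^n$ in Fermi coordinates about $\mathbb H^2$. In this metric the function $F=zv$ satisfies
\[
\Hess F=z\Hess_Sv+F\left(|\nabla z|^2g_S+g_{\mathbb H}\right)\geq0 .
\]
Since $\min F=1$, the set
\[
M=\{F\leq2\}=\{(y,\xi)\in\Sigma\times\R^{n-2}:|\xi|^2\leq f_0(y)\},\qquad f_0=4v^{-2}-1,
\]
is a compact convex $\partial$-manifold. It deformation retracts to $\Sigma$, so $\pi_1(M)$ is free of rank two.

Now identify $\Sigma$ with a smooth domain in $\R^2$ and solve $(\partial_1^2+\partial_2^2)f=-1$ with $f=0$ on $\partial\Sigma$. Both $f$ and $f_0$ are positive inside $\Sigma$ and vanish on $\partial\Sigma$ with nonzero gradient; for $f$ this is Hopf's lemma. So $f/f_0$ is smooth and positive on $\Sigma$. For $\epsilon>0$, multiplying $\xi$ by $\sqrt{\epsilon f/f_0}$ maps $M$ diffeomorphically onto the Euclidean domain
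\[
\{G\leq0\}\subset\Sigma\times\R^{n-2}\subset\R^n,\qquad G=|\xi|^2-\epsilon f(y).
\]
The Euclidean Hessian of $G$ has the eigenvalue $2$ with multiplicity $n-2$, and two eigenvalues of size $O(\epsilon)$ whose sum is $\epsilon$. For small $\epsilon$ its trace on every $2$-plane is thus positive. The second fundamental form of the boundary is the restriction of $\Hess G/|\nabla G|$, so $\rho_{(2)}>0$. For small $\delta>0$ this persists in the metric $(1+\delta|x|^2/4)^{-2}|dx|^2$, which has constant curvature $\delta$ and $r_{(2)}=2(n-2)\delta>0$.
\end{proof}

\begin{remark}
The step of \cite{dL} that fails is the vanishing of absolute $L^2$ cohomology \cite[Proposition 3.3]{dL}. Indeed, $L^2$ Betti numbers are homotopy invariants \cite{L}, so the manifold above has $b_1^{(2)}=1$. The vanishing also fails for $p\geq2$. If $X$ is a closed hyperbolic manifold of dimension $2p$, then $X\times\mathbb D^m$ has a convex hyperbolic metric and $b_p^{(2)}\neq0$ for every $m$. Our argument therefore also repairs the proof of \cite[Theorem 1.1]{dL}.
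\end{remark}

\section{The Feynman-Kac formula on $\partial$-manifolds}\label{sfk}

\subsection{Reflecting Brownian motion and mixed boundary conditions}

We first list the standard facts that we use. Horizontal reflecting Brownian motion on the orthonormal frame bundle of $N$ is the solution of
\[
du^t=\sum_{i=1}^nH_i(u^t)\circ db_i^t+\nu^\dagger(u^t)\,dl^t .
\]
Here $b^t$ is Brownian motion in $\R^n$, the $H_i$ are the standard horizontal fields, and $\nu^\dagger$ is the horizontal lift of $\nu$ \cite{IW,W}. Its projection to $N$ is $x^t$. In bounded geometry it does not explode, and for all $c,t>0$,
\begin{equation}\label{rbm}
\sup_{x\in N}\E_xe^{cl^t}<\infty,\qquad \E_x|f(x^t)|^2\leq C_t|f|_2^2 .
\end{equation}
For the first bound, apply It\^o's formula to a function which is bounded in $C^2$ and equals the distance to $\partial N$ near $\partial N$. This writes $l^t$ as a term of size $O(1+t)$ plus a martingale with quadratic variation $O(t)$. The second bound holds because the Neumann heat kernel at time $t$ is bounded.

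Let $\cE$ be a tensor bundle over $N$ with model fiber $V$. A dagger denotes a section or an endomorphism of $\cE$ read in a frame. Let $\cR$ and $\cA$ be symmetric endomorphisms of $\cE$ and $\cE|_{\partial N}$ respectively, and let $\Pi$ be an orthogonal projection of $\cE|_{\partial N}$. Assume that all three are bounded together with all their covariant derivatives. The quadratic form
\[
\int_N\left(|\nabla\sigma|^2+\langle\cR\sigma,\sigma\rangle\right)+\int_{\partial N}\langle\cA\sigma,\sigma\rangle,\qquad\sigma\in H^1,\quad\Pi\sigma=0,
\]
defines a self-adjoint, semibounded realization $\Delta$ of $\nabla^*\nabla+\cR$, with boundary conditions
\begin{equation}\label{mixed}
\Pi\sigma=0,\qquad(I-\Pi)(\nabla_\nu-\cA)\sigma=0 .
\end{equation}
Put $P_t=e^{-t\Delta/2}$. By elliptic regularity in bounded geometry \cite[Theorem 1.1]{GN}, the domain of $\Delta^m$ embeds continuously in $H^{2m}$ for every $m$. Together with the Sobolev embedding, this has two consequences:
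\begin{itemize}
\item[(a)] For $t>0$, $P_t$ is bounded from $L^2$ to the bounded continuous sections.
\item[(b)] If $\sigma$ is a test section, then $P_t\sigma$ is smooth and bounded on $[0,T]\times N$, has bounded derivatives there, and satisfies (\ref{mixed}).
\end{itemize}

\subsection{The penalized formula}

A \emph{penalty of strength} $k>0$ is a bounded continuous symmetric endomorphism $B$ of $\cE|_{\partial N}$ with $B=B\Pi$ and $B\geq k\Pi$. Along each path, define $\cM_B^t\in{\rm End}(V)$ by the linear equation
\begin{equation}\label{ode}
d\cM_B^t+\cM_B^t\left(\tfrac12\cR^\dagger(u^t)\,dt+(\cA+B)^\dagger(u^t)\,dl^t\right)=0,\qquad\cM_B^0=I .
\end{equation}
Let $c$ be a bound for $|\cR|$ and $|\cA|$, and put $a^t=c(t+l^t)$. By (\ref{rbm}), $e^{a^t}$ has moments of all orders.

\begin{proposition}\label{pen}
We have $|\cM_B^t|\leq e^{a^t}$. Moreover, for each $\sigma\in L^2$, each $T>0$ and each initial frame $u^0$,
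\[
\E_{u^0}\left(\cM_B^T\,\sigma^\dagger(u^T)\right)\longrightarrow(P_T\sigma)^\dagger(u^0)\qquad\text{as }k\to\infty,
\]
uniformly over all penalties $B$ of strength $k$.
\end{proposition}

\begin{proof}
We omit the daggers. Fix a unit vector $v\in V$ and set $y^t=(\cM_B^t)^*v$. By (\ref{ode}),
\[
d|y^t|^2=-\langle\cR y^t,y^t\rangle\,dt-2\langle(\cA+B)y^t,y^t\rangle\,dl^t\leq2|y^t|^2\,da^t-2k|\Pi y^t|^2\,dl^t .
\]
Multiplying by $e^{-2a^t}$ and integrating gives the energy inequality
\begin{equation}\label{energy}
|y^T|^2+2k\int_0^T|\Pi y^t|^2\,dl^t\leq e^{2a^T},
\end{equation}
which contains the first assertion.

Suppose first that $\sigma$ is a test section, and write $\sigma_t=P_t\sigma$. In It\^o's formula the $dt$ terms cancel by the heat equation, leaving
\[
d\langle y^t,\sigma_{T-t}(u^t)\rangle=\sum_i\langle y^t,H_i\sigma_{T-t}\rangle\,db_i^t+\langle y^t,(\nabla_\nu-\cA-B)\sigma_{T-t}\rangle\,dl^t .
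\]
The stochastic integral is a martingale by (b) and (\ref{energy}). By (\ref{mixed}), on $\partial N$ we have $B\sigma_{T-t}=0$, and $(\nabla_\nu-\cA)\sigma_{T-t}$ lies in the range of $\Pi$. By (b), its norm is at most a constant $C$ independent of $B$. Taking expectations, and then using Cauchy-Schwarz and (\ref{energy}), we find
\[
\left|\left\langle v,\E\big(\cM_B^T\sigma(u^T)\big)-\sigma_T(u^0)\right\rangle\right|\leq C\,\E\int_0^T|\Pi y^t|\,dl^t\leq\frac{C}{\sqrt{2k}}\,\E\left(e^{a^T}\sqrt{l^T}\right).
\]
This proves the convergence for test sections.

Test sections are dense in $L^2$. The linear maps $\sigma\mapsto\E(\cM_B^T\sigma(u^T))$ are bounded on $L^2$ uniformly in $B$, by the first assertion, Cauchy-Schwarz and (\ref{rbm}). The map $\sigma\mapsto P_T\sigma(u^0)$ is bounded by (a). The general case follows.
\end{proof}

\subsection{The formula for absolute differential forms}

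Take $\cE=\wedge^qT^*N$, $\cR=R_q$ and $\Pi=\nu\wedge\iota_\nu$, the projection onto normal forms. Set $A\nu=0$ and
\[
(\cA\omega)(X_1,\dots,X_q)=\sum_j\omega(X_1,\dots,AX_j,\dots,X_q).
\]
Then (\ref{mixed}) is the absolute boundary condition. To see this, let $\omega$ be tangential and let the $X_j$ be tangent to $\partial N$. Differentiating $\iota_\nu\omega=0$ along $X_j$ gives $\iota_\nu\nabla_{X_j}\omega=\iota_{AX_j}\omega$, so that
\begin{align*}
d\omega(\nu,X_1,\dots,X_q)&=(\nabla_\nu\omega)(X_1,\dots,X_q)+\sum_j(-1)^j(\nabla_{X_j}\omega)(\nu,\dots,\widehat{X_j},\dots)\\
&=(\nabla_\nu\omega-\cA\omega)(X_1,\dots,X_q).
\end{align*}
Let $\cM_\epsilon^t$ be the solution of (\ref{ode}) with $B=\epsilon^{-1}\Pi$. This is the penalized functional of \cite{H,dL}.

\begin{theorem}\label{fk}
For every initial frame $u^0$ and every $t>0$, $\cM_\epsilon^t$ converges in mean square as $\epsilon\to0$. The limit $\cM^t$ is a multiplicative functional, and every $L^2$ $q$-form $\omega$ satisfies
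\begin{equation}\label{formula}
(P_t\omega)^\dagger(u^0)=\E_{u^0}\left(\cM^t\,\omega^\dagger(u^t)\right).
\end{equation}
For $1\leq q\leq n-1$, the estimate (\ref{dom}) holds.
\end{theorem}

\begin{proof}
We begin with the estimate. The operator $\cA$ is bounded and commutes with $\Pi$. On tangential forms its eigenvalues are sums of $q$ principal curvatures. Hence $\cA+\epsilon^{-1}\Pi\geq\rho_{(q)}$ for all small $\epsilon$. For $y^t=(\cM_\epsilon^t)^*v$ this gives
\[
d|y^t|^2\leq-|y^t|^2\left(r_{(q)}\,dt+2\rho_{(q)}\,dl^t\right),
\]
so $|\cM_\epsilon^t|\leq W_q^t$. Proposition \ref{pen} now yields (\ref{dom}).

For the convergence, apply Proposition \ref{pen} to $\cE\otimes\cE$, with $\cR$, $\cA$ and $\Pi$ replaced by
\[
\cR\otimes I+I\otimes\cR,\qquad\cA\otimes I+I\otimes\cA,\qquad I-(I-\Pi)\otimes(I-\Pi).
\]
For these data, $B=\epsilon^{-1}\Pi\otimes I+\delta^{-1}I\otimes\Pi$ is a penalty of strength $\min(\epsilon^{-1},\delta^{-1})$. By the product rule, $\cM_B^t=\cM_\epsilon^t\otimes\cM_\delta^t$. Let $\tau=\sum_\alpha e_\alpha\otimes e_\alpha$, where $\{e_\alpha\}$ is an orthonormal basis of $V$. This tensor does not depend on the basis, so it defines a section of $\cE\otimes\cE$. It satisfies
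\[
\langle(\cM_\epsilon^t\otimes\cM_\delta^t)\tau,\tau\rangle=\langle\cM_\epsilon^t,\cM_\delta^t\rangle_{\rm HS},
\]
where the right side is the Hilbert-Schmidt product. Taking $\sigma=1_K\tau$ with $K\subset N$ compact, we conclude that
\[
\E\left(1_K(x^t)\,\langle\cM_\epsilon^t,\cM_\delta^t\rangle_{\rm HS}\right)
\]
has a finite limit as $(\epsilon,\delta)\to(0,0)$. Expanding the square therefore gives
\[
\E\left(1_K(x^t)\,|\cM_\epsilon^t-\cM_\delta^t|_{\rm HS}^2\right)\longrightarrow0 .
\]
The event $x^t\notin K$ contributes at most $4\dim V\cdot\E\big(1_{N\setminus K}(x^t)e^{2a^t}\big)$, which is arbitrarily small for large $K$. Thus $\cM_\epsilon^t$ is Cauchy in mean square.

The limit $\cM^t$ is adapted. If $\theta_t$ is the shift of paths, then $\cM_\epsilon^{t+s}=\cM_\epsilon^t(\cM_\epsilon^s\circ\theta_t)$. By the Markov property and the bound $e^{a^t}$, this identity passes to the limit almost surely for each $s$ and $t$. Finally, $\omega^\dagger(u^t)$ is square integrable by (\ref{rbm}), so Proposition \ref{pen} for $\cE$ gives (\ref{formula}).
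\end{proof}

\begin{remark}
In \cite{H,dL} the boundary term in It\^o's formula is removed by first proving that $\cM^t\Pi^\dagger(u^t)=0$ whenever $x^t\in\partial N$. We neither use nor reprove this auxiliary pathwise statement, since (\ref{energy}) takes its place.
\end{remark}

\end{document}
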